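\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\renewcommand{\L}{{\cal L}}
\newcommand{\A}{{\cal A}}
\newcommand{\E}{{\rm E}}
\newcommand{\tr}{{\rm Trace}}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:} }{\hfill$\square$\par\medskip}

\title{Loose Laplacian spectra of random hypergraphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H^r(n,p)$ be the random $r$-uniform hypergraph with $n$ vertices and edge
probability $p$, and fix $1\le s\le r/2$. Lu and Peng proved that almost surely
each eigenvalue of its $s$-th Laplacian differs from the corresponding eigenvalue
for the complete hypergraph by at most
$$(3+o(1))\sqrt{\frac{1-p}{\binom{n-s}{r-s}p}},$$
provided that $p(1-p)\gg \frac{\log^4 n}{n^{r-s}}$ and $1-p\gg\frac{\log n}{n^2}$.
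We give a short elementary proof, in which the enumeration of long closed walks
is replaced by one count of walks of length two. The proof lowers the constant
$3$ to $2$ and the power $\log^4 n$ to $\log^2 n$, and it does not need the second
hypothesis. The same count gives the semicircle law, with a corrected center,
whenever $n^{r-s}p(1-p)\to\infty$.
\end{abstract}

\section{Introduction}

Eigenvalues of random graphs are traditionally estimated by counting closed walks.
In this way F\"uredi and Koml\'os \cite{fk} showed that, for $p$ not too close to
$0$ or $1$, all adjacency eigenvalues of $G(n,p)$ except the largest have absolute
value at most $(2+o(1))\sqrt{np(1-p)}$. Chung, Lu, and Vu \cite{clv} carried the
method over to the normalized Laplacian. Coja-Oghlan \cite{co} treated sparser
graphs by other means.

For hypergraphs, Laplacians were proposed by Chung \cite{chung}, by Rodr\'iguez
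\cite{rod}, and by Lu and Peng \cite{rwalk}. We consider the loose Laplacians of
Lu and Peng. Let $H$ be an $r$-uniform hypergraph on $[n]$, let $1\le s\le r/2$,
and put $N:=\binom ns$. For $S\subset[n]$, write $d_S$ for the number of edges
containing $S$. Define two matrices indexed by the $s$-sets: $D$ is diagonal with
entries $d_S$, while $W(S,T)$ equals $d_{S\cup T}$ if $S\cap T=\emptyset$ and $0$
otherwise. The {\em $s$-th Laplacian} of $H$ is
$$\L^{(s)}(H):=I-\binom{r-s}{s}^{-1}D^{-1/2}WD^{-1/2},$$
where $d_S^{-1/2}$ is read as $0$ if $d_S=0$. Its eigenvalues are denoted by
$\lambda^{(s)}_0\le\cdots\le\lambda^{(s)}_{N-1}$. The parameter
$\bar\lambda^{(s)}:=\max_{j\ge1}|1-\lambda^{(s)}_j|$ controls mixing rates,
diameters, and edge expansion in $H$; see \cite{rwalk,lp}.

Let $K^r_n$ be the complete $r$-uniform hypergraph on $[n]$, and obtain $H^r(n,p)$
by keeping each of its edges independently with probability $p=p(n)\in(0,1)$.
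Throughout, $r$ and $s$ are fixed, and ``almost surely'' means with probability
tending to $1$ as $n\to\infty$. We prove the following.

\begin{theorem}\label{main}
Let $1\le s\le r/2$ and $p(1-p)\gg\frac{\log^2 n}{n^{r-s}}$. Then almost surely
\begin{equation}\label{eq:main}
\max_{1\le j\le N-1}\left|\lambda_j^{(s)}(H^r(n,p))-\lambda_j^{(s)}(K^r_n)\right|
\le(2+o(1))\sqrt{\frac{1-p}{\binom{n-s}{r-s}p}},
\end{equation}
and hence
\begin{equation}\label{eq:radius}
\bar\lambda^{(s)}(H^r(n,p))\le\frac{s}{n-s}
+(2+o(1))\sqrt{\frac{1-p}{\binom{n-s}{r-s}p}}.
\end{equation}
\end{theorem}

This contains the main theorem of Lu and Peng \cite[Theorem 2]{lp}, which has $3$
in place of $2$ and assumes both $p(1-p)\gg\frac{\log^4n}{n^{r-s}}$ and
$1-p\gg\frac{\log n}{n^2}$. Their proof has two parts, and we simplify both.

The first and harder part is a bound on the norm of $C:=W-\E(W)$. In \cite{lp} it
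comes from encoding closed walks and sorting them by their numbers of edges and
vertices. Today one can instead pass to a Gaussian matrix by the universality
theorem of Brailovskaya and van Handel \cite{bvh}, whose error term again calls
for $\log^4n$, and then apply a sharp Gaussian inequality from \cite{bbvh} or
\cite{fock}. Mukherjee, Pal, and Talukdar \cite{mpt} used this universality theorem
to locate the extreme eigenvalues of $C$ for $s=1$ and
$\frac{\log^4n}{n}\ll p<\frac12$. Our proof needs neither an encoding nor a
Gaussian comparison.

The closest work in method is that of Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti,
and Wang \cite{fock}. They let a Gaussian matrix act on vectors of low-degree
polynomials, write this action as a degree-raising operator $U$ plus its adjoint,
and estimate $U^\top U$. They point to related arguments of Caspers and Chen, of
Basu, Kothari, and Midha, and of Heidary, and they announce non-Gaussian results
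for a later paper. We apply the same scheme directly to the edge indicators.
One more term appears, which preserves the degree. All three terms have
non-negative matrices, up to scalar factors, so the estimate reduces to counting
row sums.

The second part is the passage from $C$ to the Laplacian. In \cite{lp} the
difference of the two Laplacians is split into four matrices, one of which
requires a variance computation for $\sum_S(d_S-\E(d_S))^2$. We use only that
$D^{-1/2}WD^{-1/2}$ is congruent to $W$, so that by Ostrowski's theorem \cite{ost}
the fluctuation of the degrees multiplies each eigenvalue by a factor close to $1$.
(For related comparisons of graph spectra through the extreme degrees, see
\cite{lw}.) This is where the constant improves.

The count behind Theorem \ref{main} also determines the bulk of the spectrum.

\begin{theorem}\label{semi}
Let $1\le s\le r/2$ and $n^{r-s}p(1-p)\to\infty$. Then the eigenvalues of
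$\L^{(s)}(H^r(n,p))$ follow the semicircle law with center and radius
$$1-\frac{(-1)^s}{\binom{n-s}{s}}\qquad\mbox{and}\qquad
R:=2\sqrt{\frac{1-p}{\binom{r-s}{s}\binom{n-s}{r-s}p}}.$$
\end{theorem}

\begin{remark}
In \cite[Theorem 3]{lp} the law is stated, in a smaller range of $p$, with center
$1$. The two centers are interchangeable if $n^{-s}=o(R)$, but not in general.
For $r=4$, $s=1$, and $p=1/2$, the radius has order $n^{-3/2}$, while
(\ref{eq:main}) puts every non-trivial eigenvalue at $1+\frac1{n-1}+O(n^{-3/2})$.
\end{remark}

Section 2 collects notation and standard facts. Section 3 proves Theorem
\ref{main}. Section 4 proves Theorem \ref{semi} and is not needed for the main
result.

\section{Notation and Lemmas}

\subsection{Eigenvalues of symmetric matrices}

For a real symmetric $N\times N$ matrix $B$, let $\mu_0(B)\ge\cdots\ge\mu_{N-1}(B)$
be its eigenvalues. All matrix norms are spectral norms. We use two textbook facts
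\cite{hj}. The first is Weyl's inequality
$|\mu_j(B_1)-\mu_j(B_2)|\le\|B_1-B_2\|$. The second is that the norm of a
symmetric matrix with non-negative entries is at most its largest row sum.

\begin{lemma}[Ostrowski \cite{ost}]\label{ostrowski}
Let $B$ be symmetric, and let $Q$ be diagonal with all diagonal entries of $Q^2$
in $[a,b]$, where $a>0$. Then for each $j$ there is a $\theta_j\in[a,b]$ with
$\mu_j(QBQ)=\theta_j\mu_j(B)$.
\end{lemma}
\begin{pf}
Substituting $y=Qx$ in the Courant--Fischer formula gives
$$\mu_j(QBQ)=\max_{\dim V=j+1}\ \min_{0\ne y\in V}\
\frac{y^\top By}{y^\top y}\cdot\frac{y^\top y}{y^\top Q^{-2}y}.$$
The last factor lies in $[a,b]$. Since $\min(at,bt)$ and $\max(at,bt)$ are
increasing functions of $t$, the right side lies between their values at
$t=\mu_j(B)$.
\end{pf}

Let $K$ be the adjacency matrix of the Kneser graph, in which two $s$-subsets of
$[n]$ are adjacent when they are disjoint. Its eigenvalues are
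$(-1)^i\binom{n-s-i}{s-i}$ for $0\le i\le s$, with multiplicities
$\binom ni-\binom n{i-1}$ \cite[Section 9.4]{gr}. Put $P:=K/\binom{n-s}{s}$.
The definition of the Laplacian gives $\L^{(s)}(K^r_n)=I-P$, and the list of
eigenvalues gives
\begin{equation}\label{eq:kneser}
|\mu_j(P)|\le\frac{s}{n-s}\qquad\mbox{for } j\ge1.
\end{equation}

\subsection{Random hypergraphs}

From now on $H=H^r(n,p)$, and
$$q:=\binom{r-s}{s},\quad \Delta:=\binom{n-s}{r-s},\quad d:=\Delta p,\quad
\sigma:=\sqrt{\Delta p(1-p)},\quad \delta:=\frac\sigma d.$$
The degree of an $s$-set is binomial with mean $d$ and variance $\sigma^2$. The
hypothesis of Theorem \ref{main} says that $\sigma\gg\log n$, and the square root
in (\ref{eq:main}) is $\delta$. Note that $\delta=(1-p)/\sigma\le1/\sigma$. The
number of $r$-sets containing two given disjoint $s$-sets is
\begin{equation}\label{eq:codegree}
\binom{n-2s}{r-2s}=\frac{q\Delta}{\binom{n-s}{s}}.
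\end{equation}

For an $r$-set $F$, let $X_F$ be $1$ if $F$ is an edge of $H$ and $0$ otherwise.
Let $A_F(S,T)$ be $1$ if the $s$-sets $S$ and $T$ are disjoint subsets of $F$, and
$0$ otherwise. The matrix $A_F$ is symmetric and has at most $q$ ones in each row.
Since $W=\sum_FX_FA_F$, equation (\ref{eq:codegree}) gives
\begin{equation}\label{eq:W}
W=qdP+C,\qquad\mbox{where } C=\sum_F(X_F-p)A_F.
\end{equation}

\begin{lemma}\label{degree}
If $\sigma^2\ge\log N$, then almost surely $|d_S/d-1|\le3\delta\sqrt{\log N}$ for
all $s$-sets $S$.
\end{lemma}
\begin{pf}
Bernstein's inequality \cite[Chapter 2]{blm} states that
$$\Pr(|d_S-d|\ge t)\le2\exp\left(-\frac{t^2}{2(\sigma^2+t/3)}\right).$$
For $t=3\sigma\sqrt{\log N}\le3\sigma^2$ this is at most $2N^{-9/4}$. Now sum over
the $N$ choices of $S$.
\end{pf}

\section{Proof of Theorem \ref{main}}

The theorem rests on the following estimate, which holds for all $p\in(0,1)$.

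\begin{lemma}\label{trace}
For every integer $k\ge1$ we have $\E(\tr(C^{2k}))\le N\rho^{2k}$, where
$$\rho:=2q\sigma\sqrt{1+k\binom rs\Big/\binom{n-s}{s}}+kq.$$
\end{lemma}

We first derive the theorem from it.

\begin{lemma}\label{norm}
If $\sigma\gg\log n$, then almost surely $\|C\|\le(2+o(1))q\sigma$.
\end{lemma}
\begin{pf}
Choose an integer $k$ with $\log n\ll k\ll\min(\sigma,n)$. Then
$\rho=(2+o(1))q\sigma$ and $N^{1/k}=1+o(1)$. As $\|C\|^{2k}\le\tr(C^{2k})$,
Markov's inequality and Lemma \ref{trace} give $\Pr(\|C\|\ge N^{1/k}\rho)\le1/N$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
Assume the conclusions of Lemmas \ref{degree} and \ref{norm}, and let
$Q:=\sqrt d\,D^{-1/2}$. By (\ref{eq:W}),
\begin{equation}\label{eq:congruence}
I-\L^{(s)}(H)=QBQ,\qquad\mbox{where } B:=P+\frac{C}{qd}.
\end{equation}
We have $\delta\sqrt{\log n}\le\sqrt{\log n}/\sigma=o(1)$. So Lemmas
\ref{ostrowski} and \ref{degree} give $1-\lambda^{(s)}_j(H)=\theta_j\mu_j(B)$ with
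$\theta_j=1+O(\delta\sqrt{\log n})$, uniformly in $j$. For $j\ge1$, Weyl's
inequality and (\ref{eq:kneser}) now yield
\begin{align*}
|\lambda^{(s)}_j(H)-\lambda^{(s)}_j(K^r_n)|
&\le\theta_j|\mu_j(B)-\mu_j(P)|+|\theta_j-1|\,|\mu_j(P)|\\
&\le(1+o(1))\frac{\|C\|}{qd}+O\left(\frac{\delta\sqrt{\log n}}{n}\right)
\le(2+o(1))\delta.
\end{align*}
This is (\ref{eq:main}). Together with (\ref{eq:kneser}) it gives
(\ref{eq:radius}).
\end{pf}

\begin{pf}[Proof of Lemma \ref{trace}]
Let $Y_F:=(X_F-p)/\sqrt{p(1-p)}$, and for a family $\A$ of $r$-sets let
$Y_\A:=\prod_{F\in\A}Y_F$. (This is the $p$-biased Fourier basis
\cite[Section 8.4]{od}.) Let $e_S$ be the standard basis vectors of
${\mathbb R}^N$. The $Y_F$ are independent with mean $0$ and variance $1$, so the
random vectors $Y_\A e_S$ are orthonormal for the inner product $\E(f^\top g)$.

From $X_F^2=X_F$ we get $(X_F-p)Y_F=\sqrt{p(1-p)}+(1-2p)Y_F$. Therefore
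\begin{equation}\label{eq:action}
\begin{split}
C\,Y_\A e_S={}&\sqrt{p(1-p)}\left(\sum_{F\notin\A}Y_{\A\cup\{F\}}A_Fe_S
+\sum_{F\in\A}Y_{\A\setminus\{F\}}A_Fe_S\right)\\
&+(1-2p)\sum_{F\in\A}Y_\A A_Fe_S.
\end{split}
\end{equation}

We write this in matrix form. A {\em state} is a pair $(S,\A)$ with $|\A|\le k$;
it labels the vector $Y_\A e_S$. Define two deterministic matrices indexed by the
states. The matrix $U$ has entry $A_F(T,S)$ in row $(T,\A\cup\{F\})$ and column
$(S,\A)$ whenever $|\A|<k$ and $F\notin\A$; its other entries are $0$. The matrix
$Z$ is block diagonal, with one block $\sum_{F\in\A}A_F$ for each $\A$. Put
$$M:=\sqrt{p(1-p)}\,(U+U^\top)+(1-2p)Z.$$
For $|\A|<k$, equation (\ref{eq:action}) says that the coordinates of
$C\,Y_\A e_S$ form column $(S,\A)$ of $M$. Each multiplication by $C$ raises $|\A|$
by at most one, so the coordinates of $C^ke_S$ form column $(S,\emptyset)$ of
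$M^k$. By orthonormality,
$$\E(\tr(C^{2k}))=\sum_S\E\left(\|C^ke_S\|^2\right)\le N\|M\|^{2k}.$$

It remains to show that $\|M\|\le\rho$. The row sums of $Z$ are at most $kq$, so
$\|Z\|\le kq$. Likewise, $\|U\|^2=\|U^\top U\|$ is at most the largest row sum of
$U^\top U$. The sum of row $(S,\A)$ is the number of two-step walks through states
\begin{equation}\label{eq:walk}
(S,\A)\ \longrightarrow\ (T,\A\cup\{F\})\ \longrightarrow\
(S',(\A\cup\{F\})\setminus\{F'\})
\end{equation}
with $F\notin\A$, $F'\in\A\cup\{F\}$, and $A_F(S,T)=A_{F'}(T,S')=1$. There are two
kinds.
\begin{enumerate}
\item $F'=F$. There are at most $\Delta$ choices of $F\supset S$, then $q$ of $T$,
and $q$ of $S'$.
\item $F'\in\A$. Here we choose $F$ last. There are at most $k$ choices of $F'$,
at most $\binom rs$ of $T\subset F'$ disjoint from $S$, and $q$ of $S'$. Since
$F\supseteq S\cup T$, equation (\ref{eq:codegree}) leaves at most
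$q\Delta/\binom{n-s}{s}$ choices of $F$.
\end{enumerate}
Hence $\|U\|^2\le q^2\Delta\left(1+k\binom rs/\binom{n-s}{s}\right)$, and
$\|M\|\le2\sqrt{p(1-p)}\,\|U\|+\|Z\|\le\rho$.
\end{pf}

\begin{remark}
Suppose $r=2s$, which includes the case of $G(n,p)$. Then the $A_F$ have disjoint
supports, and the Frobenius norm of each block gives $\|Z\|\le\sqrt{k\binom rs}$.
Taking $\log n\ll k\ll\min(\sigma^2,n)$, we obtain Theorem \ref{main} for all
$p(1-p)\gg\frac{\log n}{n^{r-s}}$. In this case $R=2\delta$, so by Theorem
\ref{semi} the constant $2$ in (\ref{eq:main}) cannot be lowered.
\end{remark}

\section{The semicircle law}

The eigenvalues of a random symmetric matrix $B$ {\em follow the semicircle law
with center $c$ and radius $R$} if, for every real $x$, the proportion of
eigenvalues of $(B-cI)/R$ below $x$ converges in probability to
$\frac2\pi\int_{-\infty}^x\sqrt{\max(1-y^2,0)}\,dy$. By interlacing, a symmetric
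perturbation of rank $o(N)$ changes this proportion by $o(1)$.

\begin{lemma}\label{bulk}
If $\sigma\to\infty$, then the eigenvalues of $\hat C:=C/(\sigma\sqrt q)$ follow
the semicircle law with center $0$ and radius $2$.
\end{lemma}
\begin{pf}
Fix $k\ge1$, and let $a_i$ be the number of walks of length $k$ from $0$ to $i$ on
the path $0,1,2,\ldots$. The $k$-th moment of the limit law is $a_0$. By the method
of moments, it suffices to show that $\tr(\hat C^k)/N\to a_0$ in probability.

Keep the notation of the proof of Lemma \ref{trace}, and put
$\hat U:=U/\sqrt{q\Delta}$. The bounds obtained there give
\begin{equation}\label{eq:hat}
\|\hat U\|=O(1),\qquad
\left\|\frac{M}{\sigma\sqrt q}-\hat U-\hat U^\top\right\|=o(1).
\end{equation}
Fix an $s$-set $S_0$; all estimates below are uniform in $S_0$. Let $v_0$ be the
unit vector at the state $(S_0,\emptyset)$, and let $v_i:=\hat U^iv_0$. If $i\ge1$
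and $v_i$ is non-zero at $(S,\A)$, then $|\A|=i$, and each of $S_0$ and $S$ lies in
some member of $\A$. Clearly $\hat U^\top v_0=0$. We claim that
\begin{equation}\label{eq:shift}
\|\hat U^\top v_{i+1}-v_i\|=o(1)\qquad\mbox{for } 0\le i<k.
\end{equation}
To see this, split $\hat U^\top\hat U$ into three parts according to the walks
(\ref{eq:walk}).
\begin{enumerate}
\item Walks with $F'=F$ and $S'=S$ give a diagonal matrix. Its entries at states
with $|\A|<k$ lie in $[1-k/\Delta,1]$.
\item Walks with $F'\ne F$ give a symmetric matrix whose row sums, and hence norm,
are $O(1/n)$.
\item Walks with $F'=F$ and $S'\ne S$ give a block diagonal matrix, with one block
for each $\A$. Its column sums are at most $q$. Its entries are $O(1/n)$, because
$F$ must contain $S\cup S'$, which has more than $s$ elements. So each column has
Euclidean length $O(n^{-1/2})$. As $v_i$ has at most $k\binom rs$ non-zero
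coordinates in each block, its image has length $O(n^{-1/2})\|v_i\|$.
\end{enumerate}
Since $\|v_i\|=O(1)$, this proves (\ref{eq:shift}).

By (\ref{eq:hat}) and (\ref{eq:shift}), the coordinate vector of $\hat C^ke_{S_0}$
is within $o(1)$ of $\sum_{i=0}^ka_iv_i$. Taking the entry at $S_0$, we can write
$$\hat C^k(S_0,S_0)=a_0+g_{S_0}+h_{S_0},\qquad
\E(g_{S_0}^2)=O(1),\quad\E(h_{S_0}^2)=o(1),$$
where $g_{S_0}$ is a linear combination of those $Y_\A$ for which $|\A|\le k$ and
$S_0$ lies in a member of $\A$. A given $Y_\A$ thus occurs in at most $k\binom rs$
of the $g_S$. By orthonormality and the Cauchy--Schwarz inequality,
$$\E\Bigl(\Bigl(\sum_Sg_S\Bigr)^2\Bigr)\le k\binom rs\sum_S\E(g_S^2)=O(N).$$
Hence $\tr(\hat C^k)/N\to a_0$ in mean square.
\end{pf}

\begin{pf}[Proof of Theorem \ref{semi}]
Choose $\omega$ with $1\ll\omega\ll\min(\sigma,n)$, so that $\omega\delta=o(1)$.
Call an $s$-set $S$ {\em bad} if $|d_S/d-1|>\omega\delta$. By Chebyshev's
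inequality this has probability at most $\omega^{-2}$, so almost surely at most
$N/\omega$ sets are bad. Obtain $\tilde Q$ from $Q=\sqrt d\,D^{-1/2}$ by resetting
the diagonal entries at the bad sets to $1$.

Let $\gamma:=(-1)^s/\binom{n-s}{s}$. By the Kneser spectrum, $P-\gamma I$ has rank
at most $\binom n{s-1}=o(N)$. So by (\ref{eq:congruence}), almost surely
$I-\L^{(s)}(H)$ differs by a matrix of rank $o(N)$ from
$$\tilde Q\left(\gamma I+\frac{\delta}{\sqrt q}\,\hat C\right)\tilde Q.$$
By Lemma \ref{ostrowski}, the eigenvalues of this matrix are
$\theta_j(\gamma+\delta\mu_j(\hat C)/\sqrt q)$ with $\theta_j=1+O(\omega\delta)$.
Since $\omega\gamma=o(1)$, they equal
$$\gamma+\frac{\delta}{\sqrt q}\left((1+o(1))\mu_j(\hat C)+o(1)\right),$$
uniformly in $j$. By Lemma \ref{bulk}, they follow the semicircle law with center
$\gamma$ and radius $2\delta/\sqrt q=R$. As the law is symmetric, the theorem
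follows.
\end{pf}

\end{document}
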